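\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title[Area of the cut locus and variation of curvature]{Area of the cut locus and total variation of curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be the skeleton of a bounded $C^{1,1}$ open set in $\R^n$ or in a Finsler manifold.
We bound $\HH^{n-1}(\Sigma)$ linearly by the total variation of the truncated inner radius of curvature.
For $C^2$ boundaries the bound passes to the cut locus $\overline\Sigma$, so the finiteness theorem of Itoh--Tanaka and Li--Nirenberg extends from Lipschitz curvature to continuous curvature of bounded variation.
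We also find the exact Sobolev thresholds in $\R^n$, $n\ge3$: all $C^1\cap W^{3,p}$ boundaries have skeletons of finite area if and only if $p\ge(n-1)^2/(2n-3)$, and cut loci of finite area if and only if $p>n-1$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded open set $\Omega\subset\R^n$, $n\ge2$.
For $z\in\Omega$ write $d(z)$ for the distance from $\partial\Omega$ to $z$, and $\pi(z)$ for the set of boundary points realizing it, the {\it feet} of $z$.
The {\it skeleton} (or {\it medial axis})
$$\Sigma:=\{z\in\Omega\mid z\text{ has at least two feet}\}$$
is the set of nondifferentiability of $d$, and its closure $\overline\Sigma$ in $\Omega$ is the {\it cut locus}.

The skeleton is always countably $(n-1)$-rectifiable \cite{Al94}; see \cite{CCHW26,MiTa24} for recent structure results.
Its area $\HH^{n-1}(\Sigma)$ is a more delicate matter.
Points with widely separated feet are easy to control (cf.\ \cite{Me10}), but there may be infinitely many sheets whose feet are closer and closer together.
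The basic finiteness result concerns the {\it cut time} $\tau(\xi)$, the length for which the inner normal at $\xi\in\partial\Omega$ remains a shortest path from the boundary.

\begin{theorem}[Itoh--Tanaka \cite{ItTa01}, Li--Nirenberg \cite{LiNi05}]\label{known1}
If $\partial\Omega$ is of class $C^{2,1}$, then $\tau$ is Lipschitz continuous, and hence $\HH^{n-1}(\overline\Sigma)<\infty$.
\end{theorem}

\noindent
Finite length on smooth surfaces is due to Hebda \cite{He94} and Itoh \cite{It96}.
The paper \cite{ItTa01} treats smooth Riemannian data, and \cite{LiNi05} treats $C^{2,1}$ boundaries in Finsler manifolds; another proof is in \cite{CaRi10}.
Li and Nirenberg also show that $\tau$ need not be Lipschitz for $C^{2,\alpha}$ boundaries, $\alpha<1$.
To our knowledge, $C^{2,1}$ has remained the weakest smoothness assumption known to give finite area in all dimensions.

For less regular boundaries the known results are of a different kind.
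The cut locus is Lebesgue negligible in the $C^2$ case \cite{CrMa07}.
In the $C^{1,1}$ case it can have positive volume \cite{MaMe03} and even interior points \cite{Sa21}.
Miura \cite{Mi16} proposed to develop a theory covering such boundaries.
He introduced the {\it inner radius of curvature} $\rho(\xi)$, the supremum of the radii of balls that have $\xi$ on their boundary and lie in $\Omega$ near $\xi$, together with its lower semicontinuous envelope $\rho_*$.

\begin{theorem}[Miura \cite{Mi16}]\label{known2}
For a $C^1$ boundary in $\R^n$, a point $z\in\Omega$ lies outside $\overline\Sigma$ exactly when it has a unique foot $\xi$ and $d(z)<\rho_*(\xi)$.
\end{theorem}

We show that the single scalar function $\rho$ also controls the area of the skeleton, through its total variation.
We work in the Finsler setting of \cite{LiNi05}, where all the above notions make sense (see \S2).
Fix $R>\max_{\overline\Omega}d$ and put $\rho_R:=\min\{\rho,R\}$.
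Here is our main theorem.

\begin{theorem}\label{thm1}
Let $\Omega$ be a bounded open set with nonempty $C^{1,1}$ boundary in a complete smooth Finsler $n$-manifold.
If $\rho_R\in BV(\partial\Omega)$, then
\begin{equation}\label{main}
\HH^{n-1}(\Sigma)\le C\bigl(1+|D\rho_R|(\partial\Omega)\bigr).
\end{equation}
More generally, $\rho_R$ may be replaced by any $\phi\in BV(\partial\Omega)$ with $\tau\le\phi\le\rho$ almost everywhere.
The constant depends on $\Omega$ only through a compact set containing it and the radius of a two-sided ball condition.
\end{theorem}

\noindent
The hypothesis holds whenever the second fundamental form is bounded and of bounded variation (Lemma \ref{jet}).
Thus the curvature may jump, and its derivative may have a Cantor part.
The linear growth in \eqref{main} is optimal (Remark \ref{linear}).

When the curvature is continuous, taking the closure adds no area, and we obtain partial regularity as well.

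\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, let $\partial\Omega$ be of class $C^2$ and $\rho_R\in BV(\partial\Omega)$.
Then $\HH^{n-1}(\overline\Sigma)=\HH^{n-1}(\Sigma)<\infty$.
Moreover, $\overline\Sigma$ is an embedded $C^2$ hypersurface outside a compact $\HH^{n-1}$-negligible set.
\end{theorem}

\noindent
For smoother data, partial regularity is a known consequence of Sard-type theorems \cite{ItTa98,MaMe03}.
As explained in \cite[\S1.2]{LiNi05}, Finsler distance functions are the viscosity solutions of $H(z,\nabla u)=1$, $u|_{\partial\Omega}=0$, when the sets $\{H(z,\cdot)<1\}$ form a smooth family of bounded uniformly convex neighborhoods of the origin.
Both theorems therefore apply to the singular sets of these solutions.

Finally we allow unbounded curvature in $\R^n$ and decide which Sobolev assumptions imply finite area.

\begin{theorem}\label{thm3}
Let $n\ge3$, $1\le p<\infty$ and $1\le q\le\infty$.
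Consider the bounded open sets in $\R^n$ with boundary of class $C^1\cap W^{2,q}\cap W^{3,p}$.
\begin{enumerate}
\item[(a)] They all satisfy $\HH^{n-1}(\Sigma)<\infty$ if and only if
$$p\ge p_n:=\frac{(n-1)^2}{2n-3}\qquad\text{or}\qquad\frac1p+\frac{n-2}{q}\le1.$$
\item[(b)] They all satisfy $\HH^{n-1}(\overline\Sigma)<\infty$ if and only if $p>n-1$.
\end{enumerate}
\end{theorem}

\noindent
For $C^1\cap W^{3,p}$ surfaces in $\R^3$, for example, the two conditions are $p\ge4/3$ and $p>2$.
In the plane there is no threshold, since $W^{3,1}$ curves are covered by Theorem \ref{thm2}.

Our proof of Theorem \ref{thm1} makes no use of regularity of $\tau$.
It starts from an idea in Miura's proof of Theorem \ref{known2}: between two nearby feet the boundary must curve strongly somewhere.
To see how this leads to an area bound, let $\partial\Omega\subset\R^n$ be the graph of $u$.
The feet of $(y,t)\in\R^{n-1}\times\R$ minimize $f_t(x)-2\langle x,y\rangle$, where $f_t(x)=|x|^2+(u(x)-t)^2$.
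The gradient of the convex envelope of $f_t$ is Lipschitz, and it equals $2y$ on the segment joining two feet.
This segment meets the border of the region where $f_t$ is convex, and on that border the nearest center of curvature has height $t$.
So each horizontal slice of $\Sigma$ lies in a Lipschitz image of a level set of one function, and the coarea formula adds up the slices.

For a general metric there is no convex envelope.
We recover the convexity we need by bending the slices.
The resulting property (Lemma \ref{slices}) is known in optimal transport as nonnegative cross-curvature \cite{FiKiMc11}, a strengthening of the weak form of the condition of Ma--Trudinger--Wang \cite{MaTrWa05}.
That the curvature of a target surface enters such conditions is familiar from the reflector problem \cite{KaWa10}.

Section 2 collects definitions and preliminary facts.
We prove Theorem \ref{thm1} in \S3 and Theorem \ref{thm2} in \S4.
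The ``if'' parts of Theorem \ref{thm3} are obtained in \S5, and the examples giving the ``only if'' parts are constructed in \S6.

\section{Cut time and inner radius of curvature}

Put $m:=n-1$.
Let $M$ be a connected $n$-manifold with a smooth, strongly convex, forward and backward complete Finsler metric, not necessarily reversible.
The distance from $\xi$ to $z$ is $\delta(\xi,z)$.
We set $d(z):=\min_{\xi\in\partial\Omega}\delta(\xi,z)$ and define feet and $\Sigma$ as before.
Geodesics have unit speed, and the {\it momentum} of a geodesic is the unit covector dual to its velocity.
Balls, Hausdorff measures and total variations refer to a fixed complete Riemannian metric on $M$.

A boundary belongs to a given class if $\Omega$ is locally the region above the graph of a function of that class.
In \S\S2--4 the boundary is $C^{1,1}$, the set $\Omega$ lies in a compact set $K$, and every boundary point is touched by an inner and an outer ball of a small radius $r_0$.
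A constant is {\it uniform} if it depends only on $K$, $r_0$ and the two metrics.
Thus $\partial\Omega$ has graph representations of uniform size with uniform $C^{1,1}$ bounds.
In \S\S2--3 the positive constants $c,C$ are uniform unless stated otherwise.

Let $s\mapsto\Psi(\xi,s)$ be the geodesic from $\xi\in\partial\Omega$ whose initial momentum is the inner conormal.
The map $\Psi$ is locally Lipschitz.
If $\xi\in\pi(z)$ and $z\in\Omega$, then $z=\Psi(\xi,d(z))$ by the first variation formula.

\begin{definition}
The {\it cut time} is $\tau(\xi):=\sup\{s\ge0\mid d(\Psi(\xi,s))=s\}$.
The {\it inner radius of curvature} $\rho(\xi)$ is the supremum of those $s\ge0$ for which $\Psi(\xi,\cdot)|_{[0,s]}$ is shortest among all sufficiently $C^0$-close curves from $\partial\Omega$ to $\Psi(\xi,s)$.
\end{definition}

In $\R^n$ this is Miura's function, and in general it is the distance to the conjugate point in the sense of \cite{LiNi05}.
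Clearly $\tau\le\rho_R\le\rho$.

Call $(\xi,s)$ {\it regular} if $\Psi(\xi,\cdot)|_{[0,s]}$ is the unique shortest curve from $\xi$ to $z=\Psi(\xi,s)$ and its endpoints are not conjugate.
We use the following standard facts (see \cite{BaChSh00}).
Regularity is an open condition.
Near the corresponding pair $(\xi,z)$, the function $\delta$ is smooth, shortest curves depend smoothly on their endpoints, and $D_z\delta$ is the final momentum.
The mixed Hessian $D_\xi D_z\delta$ has rank $m$, and its two kernels are spanned by the initial and final velocities.

\begin{lemma}\label{regular}
There is a uniform $\varepsilon_0>0$ such that $\tau\ge\varepsilon_0$, $d>\varepsilon_0$ on $\Sigma$, and $(\xi,s)$ is regular whenever $\varepsilon_0\le s\le\tau(\xi)$.
For these pairs the facts above hold in neighborhoods of uniform size, with uniform bounds.
\end{lemma}

\begin{proof}
In coordinates near $(\xi,0)$, the map $\Psi$ differs from an invertible affine map by a map of small Lipschitz constant.
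Hence it is injective on $\partial\Omega\times[-\varepsilon_0,\varepsilon_0]$ for a uniform $\varepsilon_0$.
Shortest curves from or to $\partial\Omega$ are normal geodesics.
This gives the first two claims, and shows that the distance from the exterior point $\Psi(\xi,-\varepsilon_0)$ to $\partial\Omega$ is $\varepsilon_0$.
Every curve from that point into $\Omega$ crosses $\partial\Omega$, so $\Psi(\xi,\cdot)$ is minimizing on $[-\varepsilon_0,\tau(\xi)]$.
Its restriction to $[0,s]$ is therefore uniquely minimizing with nonconjugate endpoints.
The bounds are uniform because the minimizing geodesics $\gamma:[-\varepsilon_0,s]\to M$ with $s\ge\varepsilon_0$ and $\gamma(0),\gamma(s)\in K$ form a compact family.
\end{proof}

\begin{lemma}\label{strict}
If $(\xi,s)$ is regular, $s<\rho(\xi)$ and $z=\Psi(\xi,s)$, then $\delta(\cdot,z)|_{\partial\Omega}$ has a strict local minimum at $\xi$.
\end{lemma}

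\begin{proof}
Otherwise there are boundary points $\xi_k\to\xi$, $\xi_k\ne\xi$, with $\delta(\xi_k,z)\le s$.
Given $s'>s$, follow the shortest curve from $\xi_k$ to $z$ and then $\Psi(\xi,\cdot)|_{[s,s']}$.
These curves have length at most $s'$ and converge to $\Psi(\xi,\cdot)|_{[0,s']}$.
For large $k$ they have a corner at $z$, since otherwise $\xi_k=\Psi(\xi,s_k)$ with $s_k\to0$, which forces $\xi_k=\xi$.
Rounding the corner shortens them.
As $s'>s$ is arbitrary, $\rho(\xi)\le s$, a contradiction.
\end{proof}

The next lemma is a pointwise form of the known Lipschitz continuity of focal times \cite{CaRi10,ItTa01}.

\begin{lemma}\label{jet}
At points where $\partial\Omega$ has a second order expansion, $\rho_R$ is a locally Lipschitz function of the $2$-jet of $\partial\Omega$.
At such a point $\xi$, and for regular $(\xi,s)$, the least eigenvalue of the Hessian of $\delta(\cdot,\Psi(\xi,s))|_{\partial\Omega}$ has the sign of $\rho(\xi)-s$.

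In particular, $\rho_R$ is continuous for $C^2$ boundaries, and $\rho_R\in BV$ if the graph functions have second derivatives in $L^\infty\cap BV$.
\end{lemma}

\begin{proof}
First let the boundary be smooth.
In a parallel orthonormal frame along the normal geodesic, the second variation of length is
$$I_s(V)=\int_0^s\bigl(|V'|^2-\langle\mathsf RV,V\rangle\bigr)-\langle AV(0),V(0)\rangle,\qquad V:[0,s]\to\R^m,\quad V(s)=0,$$
where the curvature matrix $\mathsf R$ and the shape operator $A$ depend smoothly on the $2$-jet.
By Jacobi's classical theory, $\rho$ is the first focal time, and $I_s$ is positive definite, degenerate nonnegative, or indefinite according as $s<\rho$, $s=\rho$ or $s>\rho$.
For a regular pair, the Hessian in the statement is the minimum of $I_s$ with $V(0)$ prescribed.
This gives the assertion about signs.

Let the jets range in a compact set, and suppose $s=\rho\le R$.
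Take a Jacobi field $V_0$ in the kernel of $I_s$ with $|V_0'(s)|=1$; it is bounded in $C^2$.
Let $V$ equal $V_0$ on $[0,s-\varepsilon]$ and go linearly to zero on $[s-\varepsilon,s+\varepsilon]$.
Then $I_{s+\varepsilon}(V)=-\varepsilon/2+O(\varepsilon^2)$.
Changing the jet by $\eta$ changes this value by $O(\eta)$, so it increases $\rho$ by at most $C\eta$.
By symmetry $\rho_R$ is locally Lipschitz in the jet.

A boundary with a second order expansion at $\xi$ lies locally between two smooth tangent hypersurfaces whose $2$-jets are arbitrarily close to its own.
Since $\rho(\xi)$ is monotone under local inclusion of domains, it depends only on the jet, as does the Hessian.
The last assertion follows from the chain rule in $BV$.
\end{proof}

A {\it momentum at} $z\in\Sigma$ is a covector $D_z\delta(\xi,z)$ with $\xi\in\pi(z)$.

\begin{lemma}\label{cone}
In a chart, fix a point $\bar z$ and covectors $\bar P_0\ne\bar P_1$.
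Let $\Sigma'$ consist of the $z\in\Sigma$ with $|z-\bar z|<\varepsilon$ that have momenta $P_0,P_1$ with $|P_i-\bar P_i|<\varepsilon$.
If $\varepsilon\le c\min\{1,|\bar P_0-\bar P_1|\}$, then $\Sigma'$ lies in a graph over $\ker(\bar P_0-\bar P_1)$ with Lipschitz constant at most $C\varepsilon/|\bar P_0-\bar P_1|$.
\end{lemma}

\begin{proof}
For $z,z'\in\Sigma'$, Lemma \ref{regular} gives $d(z')\le d(z)+P_i(z'-z)+C|z'-z|^2$.
Exchanging the two points, we find
$$|d(z')-d(z)-\bar P_i(z'-z)|\le C\varepsilon|z'-z|,\qquad i=0,1.$$
Hence $|(\bar P_0-\bar P_1)(z'-z)|\le C\varepsilon|z'-z|$, which implies the claim.
\end{proof}

We shall also use an elementary inequality.
If $f\ge0$ is $C^{1,1}$ on a Euclidean ball, then on the concentric ball of half the radius
\begin{equation}\label{glaeser}
f\ge c|Df|^2,
\end{equation}
with $c$ depending on the radius and the $C^{1,1}$ norm.
It follows by evaluating $f$ at $x-\lambda Df(x)$ for a small fixed $\lambda>0$.

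\section{Estimate of the skeleton by variation of radius of curvature}

Throughout this section $\phi\in BV(\partial\Omega)$ satisfies $\tau\le\phi\le\rho$ almost everywhere.
Theorem \ref{thm1} reduces to the following local estimate.

\begin{proposition}\label{local}
There is a uniform $r>0$ with the following property.
Let $z_*\in\Sigma$ and $\xi_*\in\pi(z_*)$, and let $S$ be the set of points of $B_r(z_*)$ having two distinct feet in $B_r(\xi_*)$.
Then $\HH^m(S)\le C(1+|D\phi|(\partial\Omega))$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}, assuming Proposition \ref{local}]
Choose a maximal $r/2$-separated family of pairs $(\xi_*,z_*)$ as above.
Its cardinality is uniformly bounded, and the corresponding sets $S$ cover all points having two distinct feet less than $r/2$ apart.

Any other $z\in\Sigma$ has two feet at least $r/2$ apart.
Its feet are recovered from its momenta by running the geodesic flow backward for time $d(z)$, so two momenta satisfy $|P_0-P_1|\ge cr$.
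The triples $(z,P_0,P_1)$ lie in a fixed compact set.
By Lemma \ref{cone}, these points $z$ are covered by a uniformly bounded number of Lipschitz graphs of uniformly bounded area.
\end{proof}

We now fix $z_*$ and $\xi_*$.
Let $X$ be a graph parametrization of $\partial\Omega$ with $X(0)=\xi_*$, and put
$$\Phi(x,z):=\delta(X(x),z).$$
Near $(0,z_*)$ this function and all its $z$-derivatives are $C^{1,1}$ in $x$.
We often identify $x$ with $X(x)$, writing for instance $\rho(x)$ and $\Psi(x,s)$.

\subsection{Curved slices}

\begin{lemma}\label{slices}
There are smooth coordinates $z=(y,t)\in\R^m\times\R$ centered at $z_*$, in which the geodesic from $\xi_*$ arrives with velocity $\partial_t$, and balls $U,Q\subset\R^m$ and $W\subset\R^n$ centered at the origin, such that:
\begin{enumerate}
\item[(i)] on $2U\times W$,
$$|\Phi_y(x,z)-\Phi_y(x',z)|\ge c|x-x'|,\qquad|\Phi_x(x,y,t)-\Phi_x(x,y',t)|\ge c|y-y'|;$$
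\item[(ii)] for $z\in W$, the map $\Phi_y(\cdot,z)$ has a $C^{1,1}$ inverse $\chi_z:Q\to U$;
\item[(iii)] if $z,z'\in W$ have the same $t$-coordinate, then
$$\mu\mapsto\Phi(\chi_z(\mu),z')-\Phi(\chi_z(\mu),z)$$
is concave on $Q$.
\end{enumerate}
All sizes and bounds are uniform.
\end{lemma}

\begin{proof}
Begin with coordinates $(y,\theta)$ centered at $z_*$ in which the final velocity is $\partial_\theta$ and the final momentum is $d\theta$.
Then $\Phi_y(0,0)=0$.
Both $\partial\Omega$ and $\{\theta=0\}$ are transversal to the geodesic, so $\Phi_{xy}(0,0)$ has a uniformly bounded inverse.
Restrict to a product of balls on which $\Phi_{xy}$ stays close to this matrix.
The covector $\Phi_z$ has unit length, and the unit cospheres are uniformly convex.
Hence, with $\alpha:=\Phi_y(x,z)$,
$$\Phi_\theta(x,z)=-H(z,\alpha),\qquad H\text{ smooth},\quad H_{\alpha\alpha}\ge c_1I.$$

Set $t:=\theta-\Lambda|y|^2/2$ and work where $\Lambda|y|\le\varepsilon\le1$.
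In the coordinates $(y,t)$, the $y$-derivative of $\Phi$ becomes
$$\mu=\alpha-\Lambda H(z,\alpha)y.$$
The map $\alpha\mapsto\mu$ is $C\varepsilon$-close to the identity in $C^2$.
So for a small uniform $\varepsilon$, independent of $\Lambda$, the new mixed Hessian is still close to $\Phi_{xy}(0,0)$.
This gives (i) and (ii), with bounds independent of $\Lambda$, on every small ball $W$ in this region.
Decreasing $\varepsilon$, we also ensure that $H$, as a function of $\mu$, has Hessian at least $c_1I/2$.

Let $z,z'$ have the same $t$-coordinate. Then
$$\theta'-\theta=\Lambda\langle y,y'-y\rangle+\tfrac\Lambda2|y'-y|^2,\qquad|\theta'-\theta|\le|y'-y|.$$
Taylor's formula in the coordinates $(y,\theta)$ gives
$$\Phi(\chi_z(\mu),z')-\Phi(\chi_z(\mu),z)=\langle\mu,y'-y\rangle-\tfrac\Lambda2|y'-y|^2H(z,\alpha(\mu))+\mathcal E(\mu),$$
where
$$\mathcal E(\mu)=\int_0^1(1-\lambda)\,\Phi_{zz}\bigl(\chi_z(\mu),z+\lambda(z'-z)\bigr)[z'-z,z'-z]\,d\lambda.$$
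We have $\|\mathcal E\|_{C^{1,1}(Q)}\le C_1|y'-y|^2$ with $C_1$ independent of $\Lambda$.
Taking $\Lambda=4C_1/c_1$, and then $W$ small, we obtain (iii).
\end{proof}

We call the level sets of $t$ {\it slices}.
Let $s_*=d(z_*)$ and let $T(x,s)$ be the $t$-coordinate of $\Psi(x,s)$.
Choose an interval $I=[s_*-4t_0,s_*+4t_0]$, and then a ball $U_1\subset U$ centered at $0$, both of uniform size, so that on $U_1\times I$
$$(x,s)\text{ is regular},\qquad\Psi(x,s)\in W,\qquad\partial_sT\ge\tfrac12,\qquad|T(x,s_*)|\le t_0.$$
For $x\in U_1$ and $|t|<t_0$, the equation $T(x,s)=t$ has a unique solution $s=\sigma(x,t)$ in the interior of $I$.
The function $\sigma$ is Lipschitz, and so is
$$Z(x,t):=\Psi(x,\sigma(x,t)),$$
the point where the normal geodesic from $x$ meets the slice $t$.

Finally choose $r$ so small that every $z=(y,t)\in B_r(z_*)$ satisfies $z\in W\cap\Omega$, $|t|<t_0$ and $d(z)\in I$, and so that for all $X(x_0),X(x_1)\in B_r(\xi_*)$ the curve
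\begin{equation}\label{bridge}
\gamma(\lambda):=\chi_z\bigl((1-\lambda)\Phi_y(x_0,z)+\lambda\Phi_y(x_1,z)\bigr),\qquad0\le\lambda\le1,
\end{equation}
is defined and lies in $\frac12U_1$.

\subsection{Bridges between feet}

For each $z\in S$ select two distinct feet $x_0,x_1$ in $B_r(\xi_*)$.
The curve \eqref{bridge} is then a regular injective $C^{1,1}$ arc from $x_0$ to $x_1$.
We call it the {\it bridge} of $z$ and denote it by $\gamma_z$.
We need three properties of bridges.
The first is that bridges of different points in one slice keep apart.

\begin{lemma}\label{apart}
Let $z=(y,t)$ and $z'=(y',t)$ belong to $S$.
Then $|y-y'|\le C|x-x'|$ for all $x\in\gamma_z$ and $x'\in\gamma_{z'}$.
\end{lemma}

\begin{proof}
The functions $f=\Phi(\cdot,z)-d(z)$ and $\tilde f=\Phi(\cdot,z')-d(z')$ are nonnegative on $2U$.
At an endpoint of $\gamma_z$ we have $f=0$ and $Df=0$.
By \eqref{glaeser} and Lemma \ref{slices}(i), at that endpoint
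$$\tilde f-f\ge c|D\tilde f-Df|^2\ge c|y-y'|^2.$$
By Lemma \ref{slices}(iii), $\tilde f-f\ge c|y-y'|^2$ on all of $\gamma_z$.
Symmetrically, $\tilde f-f\le-c|y-y'|^2$ on $\gamma_{z'}$.
Since $\tilde f-f$ has Lipschitz constant at most $C|y-y'|$, the claim follows.
\end{proof}

The second property says that a bridge passes through points whose normal geodesics focus no later than they reach the slice.
It is a version of the passage from local to global convexity in optimal transport (cf.\ \cite{TrWa09}).

\begin{lemma}\label{curving}
For $z=(y,t)\in S$, the set $\{x\in\gamma_z\mid\rho(x)\le\sigma(x,t)\}$ is not $\HH^1$-negligible.
\end{lemma}

\begin{proof}
Suppose it is, and put $h(\lambda):=\Phi(\gamma_z(\lambda),z)$.
Then $h$ is $C^{1,1}$ and $h\ge h(0)=h(1)=d(z)$.
For almost every $\lambda_0\in(0,1)$, the point $x=\gamma_z(\lambda_0)$ satisfies $\sigma(x,t)<\rho(x)$.
Let $z'=Z(x,t)$ and
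$$w(\lambda):=\Phi(\gamma_z(\lambda),z')-\Phi(\gamma_z(\lambda),z).$$
By Lemma \ref{strict}, $h+w$ has a strict local minimum at $\lambda_0$, and $w$ is concave by Lemma \ref{slices}(iii).
Hence
\begin{equation}\label{support}
h(\lambda)>h(\lambda_0)-w'(\lambda_0)(\lambda-\lambda_0)\qquad\text{for }\lambda\ne\lambda_0\text{ near }\lambda_0.
\end{equation}
Thus $h''\ge0$ almost everywhere.
So $h$ is convex, and therefore constant.
This contradicts \eqref{support}.
\end{proof}

The third property says that the opposite behavior occurs in a definite proportion near each end of a bridge.
It is a variant of Jensen's lemma on contact sets.

\begin{lemma}\label{density}
Let $z=(y,t)\in S$, $x_0=\gamma_z(0)$ and $-t_0<a<t$.
Then $\{x\in U_1\mid\tau(x)\ge\sigma(x,a)\}$ has positive lower density at $x_0$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $z$ and $a$.
The point $z_a:=Z(x_0,a)$ is interior to a shortest curve from $\partial\Omega$ to $z$.
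So $x_0$ is its only foot, and $\delta(\cdot,z)$ is smooth near $z_a$.
For each $x$ the function
$$\zeta\mapsto\Phi(x,\zeta)+\delta(\zeta,z)-d(z)$$
is nonnegative.
When $x=x_0$ it vanishes at $z_a$, together with its differential.
Applying \eqref{glaeser} at $z_a$, and then Lemma \ref{slices}(i), we get
$$\Phi(x,z_a)-\Phi(x_0,z_a)\ge c|\Phi_z(x,z_a)-\Phi_z(x_0,z_a)|^2\ge c|x-x_0|^2.$$
Let $\zeta$ be close to $z_a$ in the slice $a$, and let $x$ be a foot of $\zeta$.
Then $x$ is close to $x_0$, so $\zeta=Z(x,a)$ and $\tau(x)\ge\sigma(x,a)$.
Moreover,
$$0\ge\Phi(x,\zeta)-\Phi(x_0,\zeta)\ge c|x-x_0|^2-C|x-x_0||\zeta-z_a|,$$
so $|x-x_0|\le C|\zeta-z_a|$.
For small $\varepsilon$, the image of $\{\tau\ge\sigma(\cdot,a)\}\cap B_{C\varepsilon}(x_0)$ under the Lipschitz map $Z(\cdot,a)$ thus contains an $m$-dimensional ball of radius $\varepsilon$.
Hence this set has measure at least $c\varepsilon^m$.
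\end{proof}

\subsection{Counting bridges}

We use two classical results.
The first is Eilenberg's inequality \cite[2.10.25]{Fe69}: if $Y:\R^m\to\R^m$ is $L$-Lipschitz and $N\subset\R^m$, then
\begin{equation}\label{eilenberg}
\int^*\HH^1(N\cap Y^{-1}(y))\,d\HH^{m-1}(y)\le C_mL^{m-1}\LL^m(N),
\end{equation}
where $\int^*$ is the upper integral.
The second is Federer's theorem that a set of finite perimeter in an open subset of $\R^m$ has density $0$, $1/2$ or $1$ at $\HH^{m-1}$-almost every point \cite[Theorem 3.61]{AmFuPa00}.

\begin{proof}[Proof of Proposition \ref{local}]
Let $\bar\phi(x)$ be the point of $I$ nearest to $\phi(x)$, and define
$$\psi(x):=T(x,\bar\phi(x)),\qquad E_a:=\{x\in U_1\mid\psi(x)\ge a\}.$$
For $|a|<t_0$, the numbers $\psi(x)-a$ and $\phi(x)-\sigma(x,a)$ have the same sign.
Let $\mathcal P(a)$ be the perimeter of $E_a$ in $U_1$.
Since $T$ is Lipschitz, the coarea formula for $BV$ functions gives
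\begin{equation}\label{coarea}
\int_\R\mathcal P(a)\,da=|D\psi|(U_1)\le C\bigl(1+|D\phi|(\partial\Omega)\bigr).
\end{equation}

{\it Step 1: one slice.}
Fix $t\in(-t_0,t_0)$ with $\LL^m(\{\psi=t\})=0$; this excludes only countably many values.
Put $S_t:=\{y\mid(y,t)\in S\}$, and write $\gamma_y$ for the bridge of $(y,t)$.
We claim that
\begin{equation}\label{oneslice}
\HH^{m-1}(S_t)\le C\liminf_{j\to\infty}\mathcal P(t-1/j).
\end{equation}

By Lemma \ref{apart}, the map equal to $y$ on each $\gamma_y$ is well defined and extends to a map $Y:\R^m\to\R^m$ with uniform Lipschitz constant.
For continuous $g\ge0$, applying \eqref{eilenberg} to the sets $\{2^i\le g<2^{i+1}\}$ and summing gives
\begin{equation}\label{weighted}
\int^*_{S_t}\Bigl(\int_{\gamma_y}g\,d\HH^1\Bigr)d\HH^{m-1}(y)\le C\int_{\frac12U_1}g\,dx.
\end{equation}

For $j$ with $t-1/j>-t_0$, let $S_t^j$ consist of the $y\in S_t$ such that $E_{t-1/j}$ has density $0$ at some point of $\gamma_y$.
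These sets increase with $j$.
At almost every $x$ with $\rho(x)\le\sigma(x,t)$ we have $\psi(x)<t$, because $\phi\le\rho$.
By the Lebesgue density theorem, every such $x$ outside a null set $N$ is a point of density $0$ for some $E_{t-1/j}$.
By \eqref{eilenberg}, $\HH^1(N\cap\gamma_y)=0$ for $\HH^{m-1}$-almost every $y$.
Lemma \ref{curving} now shows that $\bigcup_jS_t^j$ contains $\HH^{m-1}$-almost all of $S_t$.

Hausdorff measure is Borel regular, hence continuous along increasing sequences of arbitrary sets.
So \eqref{oneslice} will follow from
\begin{equation}\label{onelevel}
\HH^{m-1}(S_t^j)\le C\,\mathcal P(a),\qquad a=t-1/j.
\end{equation}
We may assume $\mathcal P(a)<\infty$.
Since $\tau\le\phi$ almost everywhere, Lemma \ref{density} shows that $E_a$ does not have density $0$ at any initial point $\gamma_y(0)$.
The Lipschitz map $Y$ preserves $\HH^{m-1}$-negligible sets.
By Federer's theorem, for almost every $y\in S_t$ the density of $E_a$ at $\gamma_y(0)$ is therefore $1/2$ or $1$.

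Let $g_k$ be the convolution of the indicator function of $E_a$ with a radially nonincreasing mollifier at scale $1/k$.
Then $g_k$ converges to the density wherever the density exists, and $\int_{\frac12U_1}|\nabla g_k|\le\mathcal P(a)$ for large $k$.
For almost every $y\in S_t^j$, the arc $\gamma_y$ contains a point where $g_k\to0$ and a point where $\lim g_k\ge1/2$.
Thus $y$ belongs to
$$G_k:=\Bigl\{y\in S_t\Bigm|\int_{\gamma_y}|\nabla g_k|\,d\HH^1\ge\tfrac14\Bigr\}$$
for all large $k$.
By \eqref{weighted}, $\HH^{m-1}(G_k)\le C\mathcal P(a)$ for large $k$.
The increasing union of the sets $\bigcap_{k\ge l}G_k$ obeys the same bound.
This proves \eqref{onelevel}, and hence \eqref{oneslice}.

{\it Step 2: integration over the slices.}
The set $S$ is $\sigma$-compact, so it is Borel.
For $z\in S$ with selected feet $x_0,x_1$, put $P_i=\Phi_z(x_i,z)$.
By Lemma \ref{slices}(i),
$$0<|P_0-P_1|\le C|x_0-x_1|\le C|\Phi_y(x_0,z)-\Phi_y(x_1,z)|.$$
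So $\ker(P_0-P_1)$ makes a uniformly positive angle with the slices.
Apply Lemma \ref{cone} around each triple $(z,P_0,P_1)$, with $\varepsilon$ a small multiple of $|P_0-P_1|$, and take a countable subcover of the set of triples.
This covers $S$ by countably many Lipschitz graphs on which the tangential gradient of $t$ has length at least $c$.
Split $S$ into disjoint Borel subsets of these graphs.
The coarea formula on each graph, \eqref{oneslice} and Fatou's lemma give
$$\HH^m(S)\le C\int_{-t_0}^{t_0}\HH^{m-1}(S_t)\,dt\le C\int_\R\mathcal P(a)\,da.$$
Together with \eqref{coarea}, this is the desired estimate.
\end{proof}

\section{Regularity of the cut locus for continuous curvature}

Assume now the hypotheses of Theorem \ref{thm2}.
Then $\Psi$ is $C^1$, and $\rho_R$ is continuous by Lemma \ref{jet}.
Let $\Gamma\subset\partial\Omega\times\R$ be the graph of $\rho_R$, and consider the compact set
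$$\Gamma_0:=\{(\xi,s)\in\Gamma\mid d(\Psi(\xi,s))=s\}=\{(\xi,s)\mid s=\tau(\xi)=\rho(\xi)\}.$$
Its image $\Psi(\Gamma_0)$ is the set of focal cut points.

\begin{proposition}\label{focal}
We have $\HH^m(\Psi(\Gamma_0))=0$.
\end{proposition}

We need two more facts about sets of finite perimeter.
The graph of a continuous $BV$ function of $m$ variables agrees, up to an $\HH^m$-negligible set, with the reduced boundary of its subgraph \cite[4.5.9(5)]{Fe69}.
In particular, $\Gamma$ is rectifiable and has finite measure.
Also, on almost every line in a given direction, a set of finite perimeter has a section of finite perimeter, whose jump points are exactly the points where the line meets the reduced boundary \cite[Theorem 3.108]{AmFuPa00}.

\begin{proof}
By the area formula, it suffices to show that the tangential Jacobian of $\Psi|_\Gamma$ vanishes $\HH^m$-almost everywhere on $\Gamma_0$.
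This is automatic where the kernel of $D\Psi$ has dimension at least two.
So we work near a point of $\Gamma_0$ where it has dimension at most one.

This point is regular by Lemma \ref{regular}.
Define $\Phi$ as in \S3; it is now $C^2$.
Differentiating the identities $\Phi_x(x,\Psi(x,s))=0$ and $\Phi(x,\Psi(x,s))=s$, and using that $\ker\Phi_{xz}$ is spanned by the final velocity, we find
$$\ker D\Psi=\ker\Phi_{xx}\times\{0\}.$$
By Lemma \ref{jet}, $\Phi_{xx}$ is nonnegative at our point, with a one-dimensional kernel.
Write $x=(a,x')$ so that $\partial_a$ spans this kernel, and let $f(a,z)$ be the local minimum of $\Phi(a,x',z)$ in $x'$.
The minimizer is $C^1$ in $(a,z)$, so $f$ is $C^2$.
At our point $f_{az}=\Phi_{az}\ne0$.
Choose coordinates $z=(b,\zeta)\in\R\times\R^m$ with $f_{ab}<0$, and solve $f_a=0$ as $b=g(a,\zeta)$.

Both $(x,s)$ and $(a,\zeta)$ parametrize the $C^1$ manifold $\{\Phi_x=0\}$.
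So $(a,\zeta)$ are local $C^1$ coordinates on $\partial\Omega\times\R$, and in them
$$\Psi(a,\zeta)=(g(a,\zeta),\zeta),\qquad g_a=-f_{aa}/f_{ab}.$$
Here $f_{aa}$ is the Schur complement of the positive block $\Phi_{x'x'}$ in $\Phi_{xx}$.
By Lemma \ref{jet}, $g_a$ has the sign of $\rho(x)-s$.

Apply the two facts above to the subgraph of $\rho_R$ in these coordinates.
For almost every $\zeta$, the function $g_a(\cdot,\zeta)$ has only isolated zeros and changes sign at each of them.
Fix such a $\zeta$ and a zero $a_0$, and put $b_0=g(a_0,\zeta)$.
If $g_a<0$ just to the right of $a_0$, then $g(a,\zeta)<b_0$ there, and so
$$f_a(a,b_0,\zeta)<f_a(a,g(a,\zeta),\zeta)=0.$$
If $g_a<0$ just to the left of $a_0$, then similarly $f_a(a,b_0,\zeta)>0$ there.
In both cases $a_0$ is not a local minimum of $f(\cdot,b_0,\zeta)$, and therefore $(a_0,\zeta)\notin\Gamma_0$.

Thus the projection $(a,\zeta)\mapsto\zeta$ sends $\Gamma_0$ to an $\LL^m$-negligible set.
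By the area formula, the approximate tangent plane of $\Gamma$ contains $\partial_a$ at almost every point of $\Gamma_0$.
Since $D\Psi(\partial_a)=0$ on $\Gamma$, the Jacobian of $\Psi|_\Gamma$ vanishes at those points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $z\in\overline\Sigma\setminus\Psi(\Gamma_0)$.
Every foot $\xi$ of $z$ satisfies $d(z)<\rho(\xi)$, so it is a nondegenerate minimum of $\delta(\cdot,z)|_{\partial\Omega}$.
Hence there are finitely many feet, say $k$.
They extend to local minima $\xi_i(\zeta)$ that are $C^1$ in $\zeta$ near $z$, and all feet of such $\zeta$ are among these.
The functions $d_i(\zeta)=\delta(\xi_i(\zeta),\zeta)$ are $C^2$, since $Dd_i=D_z\delta(\xi_i(\zeta),\zeta)$.
Their differentials are distinct unit covectors.

Near $z$ we have $d=\min_id_i$, and $\Sigma$ is the relatively closed set where the minimum is attained at least twice.
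So $z\in\Sigma$.
Proposition \ref{focal} and Theorem \ref{thm1} now give $\HH^m(\overline\Sigma)=\HH^m(\Sigma)<\infty$.

If $k=2$, then near $z$ the cut locus is the $C^2$ hypersurface $\{d_1=d_2\}$.
Such points form a relatively open subset of $\overline\Sigma$.
Three distinct unit covectors are never collinear, so each set $\{d_i=d_j=d_l\}$ with distinct indices has codimension two.
Hence the points with $k\ge3$, together with $\overline\Sigma\cap\Psi(\Gamma_0)$, form a compact $\HH^m$-negligible set.
\end{proof}

\section{A sufficient condition allowing unbounded curvature}

From now on $M=\R^n$ and $n\ge3$, and constants may depend on $\Omega$.
Note that $1<p_n=m^2/(2m-1)<m$.

\begin{proposition}\label{sobolev}
Let $1<p\le p_n$ and $1/p+(m-1)/q=1$.
If $\Omega$ is bounded and $\partial\Omega$ is of class $C^1\cap W^{2,q}\cap W^{3,p}$, then $\HH^m(\Sigma)<\infty$.
\end{proposition}

This completes the ``if'' parts of Theorem \ref{thm3}.
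Indeed, if $p\ge p_n$, use $W^{3,p_n}\subset W^{2,m^2/(m-1)}$ and apply the proposition with exponent $p_n$.
If $1<p<p_n$ and $1/p+(m-1)/q\le1$, decrease $q$ until equality holds.
If $p=1$, the inequality forces $q=\infty$, and Theorem \ref{thm1} applies by Lemma \ref{jet}.
Finally, $W^{3,p}\subset C^2$ for $p>m$, so Theorem \ref{thm2} gives (b).

\begin{proof}[Proof of Proposition \ref{sobolev}]
We have $q\ge m^2/(m-1)>\max\{m,2p\}$.
Let $\nu$ be the inner unit normal and $A=-D\nu$.
On the graph of $u$ we have $|D^2\nu|\le C(|D^3u|+|D^2u|^2)$, so $\nu\in W^{1,q}\cap W^{2,p}$ in graph coordinates.

Let $\mathcal F$ be the set of feet of points of $\Sigma$.
A normal segment stops minimizing when it meets $\Sigma$, so
$$F(\xi):=\xi+\tau(\xi)\nu(\xi)$$
maps each $\xi\in\mathcal F$ to the point of $\Sigma$ of which it is a foot.
The open ball of radius $\tau(\xi)$ about $F(\xi)$ misses $\partial\Omega$, that is,
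\begin{equation}\label{ball}
2\tau(\xi)\langle\eta-\xi,\nu(\xi)\rangle\le|\eta-\xi|^2\qquad(\xi\in\mathcal F,\ \eta\in\partial\Omega).
\end{equation}
Equality holds when $\eta$ is another foot of $F(\xi)$; we then call $\eta$ a {\it partner} of $\xi$.

{\it Step 1: the area formula applies to $F$.}
Let $\mathcal F_k$ be the compact set of points having a partner at distance at least $1/k$.
Take $\xi,\xi'\in\mathcal F_k$ with $|\xi-\xi'|\le1/(2k)$, and such a partner $\eta$ of $\xi$.
By \eqref{ball},
$$\frac1{\tau(\xi')}\ge\frac{2\langle\eta-\xi',\nu(\xi')\rangle}{|\eta-\xi'|^2}\ge\frac1{\tau(\xi)}-C_k\bigl(|\xi-\xi'|+|\nu(\xi)-\nu(\xi')|\bigr).$$
By symmetry and boundedness, $\tau$ and $F$ are Lipschitz functions of $(\xi,\nu(\xi))$ on $\mathcal F_k$.
Since $q>m$, Morrey's inequality shows that $\xi\mapsto(\xi,\nu(\xi))$ is differentiable almost everywhere and preserves $\HH^m$-negligible sets.
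Hence $F$ preserves such sets too, and almost all of $\mathcal F$ is a countable union of measurable pieces on which $\tau$ and $F$ are Lipschitz.

{\it Step 2: the Jacobian.}
Let $\xi$ be a density point of its piece at which $\nu$ and a Lipschitz extension of $\tau$ are differentiable.
Let $\eta$ be any partner of $\xi$, and put
$$\ell=|\eta-\xi|,\qquad s=\tau(\xi),\qquad B=I-sA(\xi).$$
Differentiating \eqref{ball} at the point of equality gives $D_v\tau=-2s\ell^{-2}\langle\eta-\xi,Bv\rangle$ for tangent vectors $v$.
Thus
$$DF(v)=Bv-2s\ell^{-2}\langle\eta-\xi,Bv\rangle\nu.$$
The tangential part of $\eta-\xi$ has squared length $\ell^2-\ell^4/(4s^2)$, and we obtain
\begin{equation}\label{jac}
\operatorname{Jac}F(\xi)=\frac{2s}{\ell}\,|\det B|.
\end{equation}
(For generic smooth boundaries this relation underlies the integral formulas of \cite{Da07}.)

{\it Step 3: cancellation of $1/\ell$.}
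By \cite{BoHa93}, every $f\in W^{2,p}(\R^m)$ satisfies
$$|f(x')-f(x)-Df(x)(x'-x)|\le C|x'-x|^2\bigl(\mathcal M|D^2f|(x)+\mathcal M|D^2f|(x')\bigr)$$
for $x,x'$ outside a null set, where $\mathcal M$ is the Hardy--Littlewood maximal operator.
Apply this to cutoffs of $X$ and $\nu\circ X$ in finitely many graph charts $X$.
Let $G$ be the sum of $1+|A|$ and the resulting maximal functions.
Then $G\in L^p(\partial\Omega)$, because $p>1$.

If $\ell$ is small, write $\xi=X(x)$ and $\eta=X(x')$ in one chart.
The map $f=X+s\,\nu\circ X$, with $s$ frozen, satisfies $f(x)=f(x')$ and $Df(x)=B\,DX(x)$.
So the least singular value of $B$ is at most $C\ell(G(\xi)+G(\eta))$.
If $\ell$ is not small, the same bound holds because $G\ge1+|A|$.
By \eqref{jac}, there is a null set $N\subset\mathcal F$ such that
$$\operatorname{Jac}F(\xi)\le C_0(1+|A(\xi)|)^{m-1}\max\{G(\xi),G(\eta)\}$$
for all partners $\xi,\eta\in\mathcal F\setminus N$.

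Each point of $\Sigma\setminus F(N)$ has two feet outside $N$.
The one with the larger value of $G$ lies in the measurable set
$$\{\xi\in\mathcal F\setminus N\mid\operatorname{Jac}F\le C_0(1+|A|)^{m-1}G\}.$$
Since $\HH^m(F(N))=0$, the area formula and H\"older's inequality give
\[\HH^m(\Sigma)\le C_0\,\bigl\|1+|A|\bigr\|_{L^q}^{m-1}\,\|G\|_{L^p}<\infty.\qedhere\]
\end{proof}

\section{Counterexamples with Sobolev boundary}

\subsection{A skeleton of infinite area}

\begin{proposition}\label{ex1}
Let $1/m\le\beta<1$.
There is a bounded domain with $C^1$ boundary, smooth except at one point, such that $\HH^m(\Sigma)=\infty$ and $\partial\Omega$ is of class $W^{2,q}\cap W^{3,p}$ whenever
\begin{equation}\label{exponents}
q(1-\beta)<m,\qquad p\bigl(1+(m-1)\beta\bigr)<m.
\end{equation}
\end{proposition}

This gives the ``only if'' part of Theorem \ref{thm3}(a).
Indeed, suppose $p<p_n$ and $1/p+(m-1)/q>1$, so that $q<\infty$.
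Define $\beta_0$ by $p(1+(m-1)\beta_0)=m$.
Then $1/m<\beta_0\le1$ and $q(1-\beta_0)<m$, so \eqref{exponents} holds for $\beta$ slightly below $\beta_0$.

\begin{proof}
Let $L_j=4^{-j}$, $j\ge1$.
Choose a smooth nondecreasing function $k:(0,\infty)\to(0,1]$, equal to $L_j^\beta$ on $[L_j,2L_j]$ and constant on $[L_1,\infty)$, with $|k^{(i)}(s)|\le Cs^{\beta-i}$ for $i=0,1,2$.
Put $v_0(s)=-\int_0^sk$.
The set
$$\mathcal C:=\{(x,x_n)\in\R^m\times\R\mid x_n\le v_0(|x|)\}$$
is convex.
We cut circular grooves into its conical parts.

Fix a nonnegative $b\in C_c^\infty(0,1)$ with $b(1/2)=4$.
Divide $[L_j,2L_j]$ into $N_j:=\lceil L_j^{-(m-1)\beta}\rceil$ intervals of length $w_j=L_j/N_j$.
On each such interval $[a,a+w_j]$ set
$$v(s):=v_0(s)-w_j^2\,b\bigl((s-a)/w_j\bigr),$$
and let $v=v_0$ elsewhere.
For $u(x):=v(|x|)$ and $L_j\le|x|\le4L_j$ we have
$$|Du|\le CL_j^\beta,\qquad|D^2u|\le CL_j^{\beta-1},\qquad|D^3u|\le C(L_j^{\beta-2}+w_j^{-1})\le CL_j^{-1-(m-1)\beta},$$
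where the last step uses $\beta\ge1/m$.
So $u$ is $C^1$.
Under \eqref{exponents} it is locally in $W^{2,q}\cap W^{3,p}$, the origin being removable since $m\ge2$.
Let $\Omega$ be a bounded domain that agrees with $\{x_n>u(x)\}$ in $B_{10}(0)$ and has smooth boundary away from the origin.

Fix a groove $[a,a+w]$ with $w=w_j$, and put $\kappa=L_j^\beta$.
For a unit vector $\omega\in\R^m$ let
$$\xi_0=(a\omega,v_0(a)),\qquad\xi_1=((a+w)\omega,v_0(a+w)),\qquad e_\omega=\frac{(\kappa\omega,1)}{\sqrt{1+\kappa^2}}.$$
Then $e_\omega$ is the outer normal of $\mathcal C$ along $[\xi_0,\xi_1]$.
We claim that for every $h\in[1,2]$ the segment $[\xi_0,\xi_1]+he_\omega$ meets $\Sigma$ at an interior point.

Its endpoints have the unique feet $\xi_0$ and $\xi_1$.
If it missed $\Sigma$, the foot would vary continuously along it.
Some point $z$ of the segment would then have a foot $\xi=(x,u(x))$ with $|x|=a+w/2$.
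Since $\xi+4w^2e_n\in\mathcal C$ and $\langle e_n,e_\omega\rangle\ge1/2$,
$$|z-\xi|\ge\langle z-\xi,e_\omega\rangle\ge h+2w^2>\sqrt{h^2+2w^2}\ge|z-\xi_0|.$$
This contradiction proves the claim.

Let $V$ be the union of these open segments over all $\omega$ and $h$, and let $\Pi$ be the nearest point projection onto $\mathcal C$.
The $1$-Lipschitz map $z\mapsto z-\Pi(z)$ sends $\Sigma\cap V$ onto the truncated cone $\{he_\omega\mid1\le h\le2,\ |\omega|=1\}$.
Hence $\HH^m(\Sigma\cap V)\ge c\kappa^{m-1}$.
The sets $V$ of different grooves are disjoint, because their images under $\Pi$ are.
Therefore
\[\HH^m(\Sigma)\ge c\sum_jN_jL_j^{(m-1)\beta}=\infty.\qedhere\]
\end{proof}

\begin{remark}\label{linear}
Take instead a smooth convex set $\mathcal C$ with one fixed conical annulus, and cut $N$ equal grooves into that annulus.
The resulting smooth domains have uniformly bounded curvature, and their third derivatives are $O(N)$.
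So $|D\rho_R|(\partial\Omega)\le CN$ by Lemma \ref{jet}, whereas $\HH^m(\Sigma)\ge cN$.
Thus the right side of \eqref{main} cannot be replaced by a sublinear function of the total variation.
\end{remark}

\subsection{A cut locus with interior points}

Our last example gives the ``only if'' part of Theorem \ref{thm3}(b).
It also shows that, for $n\ge3$, the $C^2$ assumption in Theorem \ref{thm2} cannot be weakened to $C^{1,1}$.
Without the Sobolev condition, such domains were found by Santilli \cite{Sa21}.

\begin{proposition}\label{ex2}
There is a bounded convex domain with boundary of class $C^{1,1}\cap W^{3,n-1}$ whose cut locus has interior points.
\end{proposition}

\begin{proof}
Start with the ball $B_{10}(10e_n)$.
Its lower boundary over $B_2\subset\R^m$ is the graph of $u_0(x)=10-\sqrt{100-|x|^2}$.
Let $a_1,a_2,\dots$ be distinct points dense in $B_1\subset\R^m$, and fix a small $\eta>0$.
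We construct smooth functions $u_k$, with $u_k-u_{k-1}$ compactly supported in $B_1$, such that
\begin{gather*}
\tfrac1{20}I<D^2u_k<2I,\qquad D^2u_k(a_k)=I,\qquad\|u_k-u_{k-1}\|_{C^1\cap W^{3,m}}\le2^{-k}\eta,\\
|u_k(x)-u_{k-1}(x)|\le2^{-k-2}|x-a_i|^2\qquad(i<k).
\end{gather*}

Take a smooth $\chi_0:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.
Put $\chi(x)=\chi_0(\log|x|/\log\varepsilon)$ and $\chi(0)=1$.
For $i=1,2,3$, the derivative $D^i\chi$ is supported in $\{\varepsilon^2\le|x|\le\varepsilon\}$ and bounded by $C|x|^{-i}/|\log\varepsilon|$.
With $B=I-D^2u_{k-1}(a_k)$, define
$$u_k(x):=u_{k-1}(x)+\tfrac12\chi(x-a_k)\langle B(x-a_k),x-a_k\rangle.$$
As $\varepsilon\to0$, we have uniformly on $B_\varepsilon(a_k)$
$$D^2u_k=(1-\chi)D^2u_{k-1}(a_k)+\chi I+o(1),$$
and $\|D^3(u_k-u_{k-1})\|_{L^m}^m\le C|\log\varepsilon|^{1-m}\to0$ because $m\ge2$.
So all requirements hold for small $\varepsilon$.

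The limit $u$ is convex, belongs to $C^{1,1}\cap W^{3,m}$, and equals $u_0$ outside $B_1$.
Replacing $u_0$ by $u$ defines a convex domain $\Omega$ of the required class.
The function $u_i(x)-|x-a_i|^2/8$ touches $u$ from below at $a_i$.
There its Hessian is $\frac34I$ and its slope is at most $1/2$, so its normal curvatures exceed $1/2$.
Hence $\rho\le2$ at $(a_i,u(a_i))$, and $\rho_*\le2$ on the whole graph over $B_1$.

For the original ball, the point $5e_n$ has the origin as its only foot.
So if $\eta$ is small, every point of a small ball about $5e_n$ has $d>4$ and has all its feet in the graph over $B_1$.
By Theorem \ref{known2}, this ball is contained in $\overline\Sigma$.
\end{proof}

By Theorem \ref{thm1}, the skeleton of this domain has finite area, although it is dense in an open set.

\end{document}
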